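# Chiral transport equation at arbitrary magnetic field strength from the quantum Dirac Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral transport equation is an expansion in $\hbar B/p^2$, and it fails near the Berry monopole at $p=0$. We remove this restriction for slowly varying, magnetically dominated fields that may depend on all four coordinates. The massless Dirac Hamiltonian is diagonalized in powers of $\varepsilon$, the ratio of the magnetic length to the scale of variation of the field, with $\hbar B/p^2$ kept fixed. The Landau levels decouple to all orders. For each level we obtain a Lorentz covariant action and a transport equation that is regular at zero momentum. We bound its relative error by $O(\varepsilon^2)$, with no assumption on the state. The action contains a chirality-odd term fixed by the twist of the field lines. We derive the current, the anomaly out of equilibrium, and the equilibrium density at any $\hbar B/T^2$. At weak field this density reproduces a one-loop coefficient of third order in $\hbar$.

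## I. Introduction

The chiral anomaly affects the macroscopic motion of a plasma of massless fermions [1]. In kinetic theory it enters through a Berry monopole in momentum space [2–4]. Manuel and Torres-Rincon [5] obtained the corresponding transport equation, with its corrected dispersion law, from a Foldy–Wouthuysen diagonalization of the Dirac Hamiltonian to order $\hbar$. Their argument does not depend on the state, but it needs $\hbar B/p^2\ll1$. The anomaly is then extracted at $p\to0$, where this condition fails. The expansion has since been carried to second order [6,7] and organized to all orders [8], and each order is more singular at $p=0$ than the previous one.

Several approaches start from a strong field instead. Kinetic equations in the Landau basis are known for a uniform magnetic field [9] and to first order in perturbations around it [10]. For general fields, Son and Stephanov [11] gave a covariant classical guiding-center theory, in which Landau quantization is imposed on the mass. It contains the drifts, the phase-space measure and the magnetization current, but no Berry or chirality-dependent terms. The classical nonrelativistic action, including its geometric terms, is due to Littlejohn [12]. There are also quantum guiding-center expansions for nonrelativistic particles [13], and normal forms for the spectral theory of static magnetic Dirac operators [14].

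Here we derive chiral transport from the Dirac Hamiltonian for inhomogeneous, time-dependent fields, without expanding in $\hbar B/p^2$. The main results are the action (15), the transport equation (19) and the error bound (21). They hold for every Landau level, including the chiral one, and give all corrections of first order in the gradients. We use the band reduction of Refs. [15] and the one-form method of Ref. [12].

Section II carries out the diagonalization. Section III gives the kinetic theory, the anomaly and the equilibrium response. Section IV compares the result with three independent computations, and two appendices contain the longer steps. We set $c=k_B=1$, absorb the charge into $A_\mu$, and use the metric $(-,+,+,+)$.

## II. Diagonalization in a strong magnetic field

The massless Dirac equation splits into two Weyl equations of chirality $\lambda=\pm1$. For $\lambda=1$,

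$$D\psi=0,\qquad D=\sigma^\mu\Pi_\mu,\qquad \sigma^\mu=(1,\boldsymbol\sigma),\qquad \Pi_\mu=-i\hbar\partial_\mu-A_\mu . \tag{1}$$

Let the field have typical strength $B_0$ and vary on the scale $L$. We measure lengths in units of $L$ and momenta in units of $\sqrt{\hbar B_0}$, and write

$$\Pi_\mu=-i\varepsilon\partial_\mu-\frac{A^{(0)}_\mu}{\varepsilon}-a_\mu,\qquad \varepsilon=\sqrt{\frac{\hbar}{B_0L^2}} . \tag{2}$$

The fields $F=dA^{(0)}$ and $\varphi=da$ are smooth and independent of $\varepsilon$. We assume that $F$ has $\mathbf E\cdot\mathbf B=0$ and $\mathbf B^2>\mathbf E^2$, while $\varphi$ is arbitrary. Thus the transverse electric field may be comparable to $\mathbf B$, and the longitudinal one is of relative order $\varepsilon$, as in Ref. [11].

Choose an oriented orthonormal tetrad with $F=B\,e^1\wedge e^2$ and $B>0$. The indices $I,J$ take the transverse values $1,2$, and $\alpha$ takes the longitudinal values $0,3$. Define

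$$R_\mu=e_2\cdot\partial_\mu e_1,\qquad \tau_\alpha=-e_\alpha\cdot[e_1,e_2],\qquad \tau_\mu=\tau_0e^0_\mu+\tau_3e^3_\mu,\qquad \tilde\tau_\mu=\tau_3e^0_\mu+\tau_0e^3_\mu . \tag{3}$$

Differentiating $F$, with $\partial_I=e_I\cdot\partial$, gives

$$\sum_Ie_I^\mu e_\alpha^\nu\,\partial_IF_{\mu\nu}=-B\tau_\alpha . \tag{4}$$

So $B\tau^\mu$ is the longitudinal part of the Maxwell current that produces $F$. In a static magnetic field $e_3=\mathbf b=\mathbf B/B$ and $\tau_0=0$. The component $\tau_3=\mathbf b\cdot\nabla\times\mathbf b\equiv\tau$ is the twist of the field lines.

Since $F$ is closed and of rank two, there are local coordinates $y=(t,s)$ and $z^1,z^2$ in which $A^{(0)}=z^1dz^2$. We work in a contractible chart of this kind and treat $\psi$ as a half-density. Introduce $k=-i\varepsilon\partial_y$ and

$$\pi_1=-i\varepsilon\partial_{z^1},\quad \pi_2=-i\varepsilon\partial_{z^2}-\frac{z^1}{\varepsilon},\quad Z^1=z^1+\varepsilon\pi_2,\quad Z^2=z^2-\varepsilon\pi_1 . \tag{5}$$

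The only nonzero commutators are

$$[\pi_1,\pi_2]=i,\qquad [t,k_t]=[s,k_s]=i\varepsilon,\qquad [Z^2,Z^1]=i\varepsilon^2 . \tag{6}$$

Then $D=k_t+H$ is a Weyl-ordered function of the slow variables $(y,k,Z)$. Its values are operators on the fast space $L^2(\mathbb R)\otimes\mathbb C^2$ of $\pi$ and the spin. Operator products become Moyal products,

$$g\star g'=gg'-\tfrac{i\varepsilon}{2}\{g,g'\}+O(\varepsilon^2),\qquad \{g,g'\}=\partial_kg\cdot\partial_yg'-\partial_yg\cdot\partial_kg' .$$

At $\varepsilon=0$ we have $\Pi=p+\sqrt B\,q_Ie^I$. Here $p=p_\alpha e^\alpha$ is longitudinal and slow, while $q$ is affine in $\pi$ and $[q_1,q_2]=i$. Let $\Lambda\in SL(2,\mathbb C)$ satisfy $\Lambda^\dagger\sigma^\mu\Lambda=\sigma^ae_a^\mu$. With $c=(q_1+iq_2)/\sqrt2$,

$$\Lambda^\dagger D_0\Lambda=\begin{pmatrix}p_0+p_3&\sqrt{2B}\,c^\dagger\\ \sqrt{2B}\,c&p_0-p_3\end{pmatrix}. \tag{7}$$

This commutes with $N=c^\dagger c+(1-\sigma_3)/2$. The sector $N=0$ is spanned by $|0,\uparrow\rangle$, and the sector $N=n\geq1$ by $|n,\uparrow\rangle$ and $|n-1,\downarrow\rangle$. Hence $D_0$ has a null vector exactly when $p=\omega_\ell e_0+ue_3$ for some real $u$ and integer $\ell$. With $n=|\ell|$, and in physical units,

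$$\omega_\ell=\operatorname{sgn}(\ell)\sqrt{u^2+2n\hbar B}\quad(\ell\neq0),\qquad \omega_0=\lambda u . \tag{8}$$

When only $k_t$ varies, $p$ runs along a timelike line, which meets each of the disjoint curves (8) once. The eigenvalues $h_0$ of $H_0$ are therefore simple and never cross, even at $u=0$. Also, $H_0$ is an elliptic polynomial in $\pi$, so its eigenvectors are Schwartz functions and its reduced resolvent preserves that class.

We can now decouple each level to all orders [15]. We seek a fast-space vector $w=\sum\varepsilon^jw_j$ and a scalar $h=\sum\varepsilon^jh_j$, both independent of $k_t$, with

$$D\star w=w\star K,\qquad w^\dagger\star w=1,\qquad K=k_t+h . \tag{9}$$

At order $\varepsilon^j$ the first equation says that $(H_0-h_0)w_j-h_jw_0$ is known from lower orders. Its projection on $w_0$ fixes $h_j$, and the reduced resolvent fixes the orthogonal part of $w_j$. The normalization fixes $\mathrm{Re}\,w_0^\dagger w_j$. Finally, $h$ is real because $K=w^\dagger\star D\star w$.

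To compute $h_1$, we first separate the gyration from the slow motion. Appendix A constructs a canonical transformation $x=X+\varepsilon\xi+O(\varepsilon^2)$, where $\xi$ is the Larmor vector. After it, $q$ is an independent canonical pair and the slow variables have the one-form

$$\Theta_s=\big(A^{(0)}/\varepsilon+a+p\big)\cdot dX . \tag{10}$$

With all fields evaluated at $X$, and up to $O(\varepsilon^2)$, the momentum becomes

$$\begin{aligned}\Pi\cdot e_\alpha&=p_\alpha+\tfrac{\varepsilon}{2}q^2\big(R_\alpha+\tfrac12\tau_\alpha\big)+\varepsilon\,(\text{linear or traceless quadratic in }q),\\ \Pi\cdot e_J&=\sqrt{B+\varepsilon\varphi_{12}}\;q_J-\varepsilon M_{IJ}\xi^I+\varepsilon\,(\text{quadratic in }q),\end{aligned} \tag{11}$$

where $M_{IJ}$ is symmetric. Appendix B shows that a $\star$-unitary $U$ implements this transformation with no ordering correction at order $\varepsilon$.

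Multiplied by $\sigma^\alpha$ or $\sigma^J$, the terms described in words in (11) change $N$, so they have no diagonal matrix elements. The $M$ term is proportional to the commutator of (7) with $M_{IJ}\xi^I\xi^J$. Its expectation therefore vanishes in a null vector of (7).

Next we rotate the spin with $\Lambda(X)$. At leading order $\{\Pi_\mu,\Lambda\}=e^\alpha_\mu\partial_\alpha\Lambda$. Besides $\sigma^ae_a\cdot\Pi$, the product $\Lambda^\dagger\star\sigma^\mu\Pi_\mu\star\Lambda$ thus contains

$$-\frac{i\varepsilon}{2}\big(\sigma^\alpha\Lambda^{-1}\partial_\alpha\Lambda-\text{h.c.}\big)=-\frac\varepsilon2\sigma^\alpha\sigma_3R_\alpha+(\text{terms in }\sigma_1,\sigma_2). \tag{12}$$

We used that the coefficient of $\sigma_3$ in $\Lambda^{-1}\partial_\alpha\Lambda$ has imaginary part $-R_\alpha/2$. The terms in $\sigma_1,\sigma_2$ again change $N$.

Since $q^2/2=N+\sigma_3/2$ and $\sigma^\alpha\sigma_3\tau_\alpha=\sigma^\alpha\tilde\tau_\alpha$, the longitudinal corrections add up to

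$$\varepsilon\sigma^\alpha\Big[\big(N+\tfrac{\sigma_3}2\big)\big(R_\alpha+\tfrac12\tau_\alpha\big)-\tfrac{\sigma_3}{2}R_\alpha\Big]=\varepsilon\sigma^\alpha\Big[N\big(R_\alpha+\tfrac12\tau_\alpha\big)+\tfrac14\tilde\tau_\alpha\Big]. \tag{13}$$

The sector $N=n$ is then described by a Dirac operator in $1+1$ dimensions,

$$D_n=\begin{pmatrix}P_0+P_3&m\\ m&P_0-P_3\end{pmatrix},\qquad \begin{aligned}m^2&=2n(B+\varepsilon\varphi_{12}),\\ P_\alpha&=p_\alpha+\varepsilon\big[n\big(R_\alpha+\tfrac12\tau_\alpha\big)+\tfrac14\tilde\tau_\alpha\big].\end{aligned} \tag{14}$$

For $n=0$ only the upper diagonal entry is present.

Let $v$ be a real vector in this sector that, on the shell (8), is a null vector of (7). Take $\bar w=U\star\Lambda\star v$ as a trial vector. By the variational principle of Appendix B, the equation $\bar w^\dagger\star D\star\bar w=0$ determines $K=0$ up to $O(\varepsilon^2)$. Because $v$ and $D_n$ are real, the Poisson-bracket terms in $v^T\star D_n\star v$ are imaginary. They must cancel, since the whole expression is real. The mass shell is therefore $\det D_n=0$, that is, $P=\omega_\ell e_0+ue_3$. For $\lambda=-1$ the only change in (13) is $\sigma^\alpha\sigma_3\tau_\alpha=-\sigma^\alpha\tilde\tau_\alpha$.

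Restricting (10) to this shell and restoring units, we obtain the action of level $\ell$:

$$\boxed{\;S_\ell=\int\mathcal P_\mu\,dX^\mu,\qquad \mathcal P_\mu=A_\mu+\omega_\ell\,e_{0\mu}+u\,e_{3\mu}-\hbar n\big(R_\mu+\tfrac12\tau_\mu\big)-\frac{\lambda\hbar}{4}\tilde\tau_\mu\;} \tag{15}$$

From now on $F$, $B$ and the tetrad refer to the total field, with $B$ its strength in a frame where $\mathbf E\parallel\mathbf B$. We have also included the transverse components of $R$. Both changes add terms $O(\varepsilon)\,dz^i$ to the one-form, and a shift of $Z$ by $O(\varepsilon^2)$ removes such terms.

The action is Lorentz covariant and needs no auxiliary frame vector. A rotation of $e_1,e_2$ changes it by a total derivative, and a longitudinal boost only relabels $u$. Writing $\mathcal P_\mu=(-\mathcal H,\mathbf P)$, we find in a static magnetic field

$$\mathcal H=\omega_\ell+\frac{\lambda\hbar}{4}\,\mathbf b\cdot\nabla\times\mathbf b,\qquad \mathbf P=\mathbf A+u\mathbf b-\hbar n\big(\mathbf R+\tfrac12\tau\mathbf b\big). \tag{16}$$

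This replaces the dispersion law of Ref. [5]. All levels receive the same shift, and it is regular at zero momentum.

## III. Kinetic theory for the Landau levels

For each level define

$$\mathbf E^*=-\nabla\mathcal H-\partial_t\mathbf P,\quad \mathbf B^*=\nabla\times\mathbf P,\quad V^0=\partial_u\mathcal H,\quad \mathbf V=\partial_u\mathbf P,\quad \sqrt G=\mathbf V\cdot\mathbf B^* . \tag{17}$$

The Euler–Lagrange equations of (15) are $\mathbf V\cdot\dot{\mathbf X}=V^0$ and $\mathbf V\dot u=\mathbf E^*+\dot{\mathbf X}\times\mathbf B^*$. Solving for the velocities,

$$\sqrt G\,\dot{\mathbf X}=V^0\mathbf B^*+\mathbf E^*\times\mathbf V,\qquad \sqrt G\,\dot u=\mathbf E^*\cdot\mathbf B^* . \tag{18}$$

The distribution $f_\ell(t,\mathbf X,u)$ therefore obeys

$$\boxed{\;\sqrt G\,\partial_tf_\ell+\big(V^0\mathbf B^*+\mathbf E^*\times\mathbf V\big)\cdot\nabla f_\ell+\mathbf E^*\cdot\mathbf B^*\,\partial_uf_\ell=0\;} \tag{19}$$

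The definitions (17) imply the identity

$$\partial_t\sqrt G+\nabla\cdot(\sqrt G\,\dot{\mathbf X})+\partial_u(\sqrt G\,\dot u)=0, \tag{20}$$

which has no singular source. The invariant measure is $d\Gamma=\sqrt G\,d^3X\,du/(2\pi\hbar)^2$.

We can state precisely in what sense (19) describes the quantum dynamics. Fix a level and a time $t_1$. Let $f$ solve (19), with smooth $\varepsilon$-independent initial data, and let its support stay in a fixed compact part of the chart for $0\le t\le t_1$. Let $Q_t[f]$ be the operator with symbol $w\star f\star w^\dagger$, expanded through $\varepsilon^2$. To leading order it fills level $\ell$ with occupation $f$. Its trace is $\int f\,d\Gamma$ up to a relative $O(\varepsilon^2)$, and this integral is of order $\varepsilon^{-3}$. Appendix B shows that the exact Weyl propagator $\mathcal U(t)$ satisfies

$$\big\|\,\mathcal U(t)\,Q_0[f]\,\mathcal U(t)^\dagger-Q_t[f]\,\big\|_{\rm trace}\le C\,\varepsilon^2\cdot\varepsilon^{-3},\qquad 0\le t\le t_1 . \tag{21}$$

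The support of $f$ may contain $u=0$.

Now take any one-body density matrix $0\le\gamma\le1$. By (21), $\mathrm{Tr}\,\gamma(t)Q_t[f]$ is constant in time to the same accuracy. This is the weak form of (19) for the occupation numbers of $\gamma$, so the equation holds in an arbitrary state.

To find the current in a state $\sum_\ell Q_t[f_\ell]$, vary $a_\mu$ in a compact region, so that $\delta D=-\sigma^\mu\delta a_\mu$. Equation (9) gives

$$\delta K=w^\dagger\star\delta D\star w+[K,w^\dagger\star\delta w]_\star .$$

Since $f$ commutes with $K$ to the order considered, the commutator drops out of the time-integrated trace with $f$. Hence $\int d^4x\,j^\mu\delta A_\mu=\sum_\ell\int d\Gamma f_\ell\,\delta S_\ell$. The action is stationary on trajectories, so we may vary it at fixed $X$ and $u$. Through first order only $A_\mu$ and $B$ contribute:

$$\delta S_\ell=\int\Big(\delta A_\mu\dot X^\mu-\frac{\hbar n}{p^t}\,\frac{F^{\mu\nu}}{B}\,\partial_\mu\delta A_\nu\Big)dt .$$

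Here $p^t$ is the time component of $\omega_\ell e_0+ue_3$.

We count particles and holes with $\delta f_\ell=f_\ell-\theta(-\omega_\ell)$. Up to a state-independent contribution of the Dirac sea, the current is

$$j^\nu=\sum_\ell\int\frac{du\,\sqrt G}{(2\pi\hbar)^2}\,\dot X^\nu\delta f_\ell+\partial_\mu\Big(\mathcal M\frac{F^{\mu\nu}}{B}\Big),\qquad \mathcal M=\sum_{\ell\neq0}\int\frac{du\,\sqrt G}{(2\pi\hbar)^2}\,\frac{\hbar n}{p^t}\,\delta f_\ell . \tag{22}$$

This has the form found classically in Ref. [11], now with the velocities (18).

For $\ell\ne0$ the function $\delta f_\ell$ itself solves (19). For $\ell=0$ the step at $u=0$ produces the source $\lambda\,\mathbf E^*\cdot\mathbf B^*\delta(u)$. Integrating over $u$ with the help of (20),

$$\partial_\mu j^\mu=\frac{\lambda}{4\pi^2\hbar^2}\,\mathbf E^*\cdot\mathbf B^*\Big|_{\ell=0,\,u=0}. \tag{23}$$

At this point $\mathcal P=A+\mathcal C$ with $\mathcal C=-\lambda\hbar\tilde\tau/4$. A change $\mathcal C$ of the potential changes $\mathbf E\cdot\mathbf B$ by $-\partial_\mu(\tilde F^{\mu\nu}\mathcal C_\nu)$ at first order. Here $\tilde F^{\mu\nu}=B(e_0^\mu e_3^\nu-e_3^\mu e_0^\nu)$ to leading order, so $\tilde F^{\mu\nu}\tilde\tau_\nu=-B\tau^\mu$. To the accuracy of (19),

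$$\partial_\mu\Big(j^\mu+\frac{B\tau^\mu}{16\pi^2\hbar}\Big)=\frac{\lambda}{4\pi^2\hbar^2}\,\mathbf E\cdot\mathbf B . \tag{24}$$

The added term is local, independent of the state, and equal for the two chiralities. It cancels in the axial current, whose divergence is $\mathbf E\cdot\mathbf B/(2\pi^2\hbar^2)$. With it, the vector current is conserved. This extends the uniform-field argument of Ref. [10] to inhomogeneous fields and to the next order. No equilibrium assumption and no singular limit $p\to0$ are needed.

Consider finally equilibrium in a static magnetic field, where $f_\ell=n_F(\mathcal H-\mu)$ and $\sqrt G=B+u\tau$. Let $\mathcal N(B)$ be the density in a uniform field at the same $T$ and $\mu$. There are two first-order corrections to the density.

The shift in (16) contributes $-\frac{\lambda\hbar\tau}{4}\partial_\mu\mathcal N(B)$. The term $u\tau$ in the measure cancels for $\ell\neq0$. For $\ell=0$ it gives

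$$\frac{\lambda\tau}{4\pi^2\hbar^2}\Big(\frac{\mu^2}{2}+\frac{\pi^2T^2}{6}\Big)=\frac{\lambda\hbar\tau}{4}\,\partial_\mu\mathcal N(0).$$

Hence, at any field strength,

$$j^0=\mathcal N(B)-\frac{\lambda\hbar}{4}\,(\mathbf b\cdot\nabla\times\mathbf b)\,\frac{\partial}{\partial\mu}\big[\mathcal N(B)-\mathcal N(0)\big]. \tag{25}$$

For the spatial current put $g=T\ln\big(1+e^{-\operatorname{sgn}(\omega)(\omega-\mu)/T}\big)$, so that $\partial_\omega g=-\delta f$ for $\omega\neq0$. The uniform-field pressure is $P(B)=B\sum_\ell\int du\,g/(2\pi\hbar)^2$. Integrating by parts in $u$, the terms $\partial_u\omega\,u\nabla\times\mathbf b-\nabla\omega\times\mathbf b$ in (18) give $\nabla\times(\mathbf b\,P/B)$. Moreover $P/B-\mathcal M=\partial_BP$. The term $V^0\mathbf B$ gives $\lambda(\mu-\lambda\hbar\tau/4)\mathbf B/(2\pi\hbar)^2$, from $\ell=0$ alone. Therefore

$$\mathbf j+\frac{\tau\mathbf B}{16\pi^2\hbar}=\frac{\lambda\mu}{4\pi^2\hbar^2}\,\mathbf B+\nabla\times(\mathbf b\,\partial_BP). \tag{26}$$

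The current that obeys the anomaly equation (24) thus has an unmodified chiral magnetic coefficient.

## IV. Comparison with independent computations

The coefficient $1/4$ in (15) can be tested in three different regimes.

At high levels, (15) must agree with the theory of Refs. [2,5] averaged over a gyration. For $\lambda=1$ that theory adds to the classical Lagrangian

$$\delta L=\hbar\Big(i\eta^\dagger\dot\eta+\frac{\mathbf B\cdot\hat{\mathbf p}}{2|\mathbf p|}\Big),$$

where $\eta$ is the helicity spinor. In a static magnetic field write $\hat{\mathbf p}=\mathbf b\cos\theta+\mathbf e_\perp\sin\theta$, with gyration angle $\phi$. Let $\boldsymbol\Omega$ be the angular velocity of the frame $(e_1,e_2,\mathbf b)$ along the orbit. In this frame choose $\eta=(e^{-i\phi/2}\cos\frac\theta2,\ e^{i\phi/2}\sin\frac\theta2)$. Then

$$i\eta^\dagger\dot\eta=\tfrac12\dot\phi\cos\theta+\tfrac12\boldsymbol\Omega\cdot\hat{\mathbf p},\qquad \dot\phi=-\frac{B}{|\mathbf p|}-\boldsymbol\Omega\cdot\mathbf b+\cot\theta\;\boldsymbol\Omega\cdot\mathbf e_\perp .$$

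Using $\boldsymbol\Omega_\perp=\mathbf b\times(\hat{\mathbf p}\cdot\nabla)\mathbf b$ and averaging over $\phi$,

$$\langle\delta L\rangle=\frac{\hbar}{2\sin\theta}\langle\boldsymbol\Omega\cdot\mathbf e_\perp\rangle=-\frac{\hbar\tau}{4}. \tag{27}$$

The sign change of $\eta$ over one gyration cancels the Maslov phase, so the gyration action is $\hbar n$. Adding (27) to the classical guiding-center action gives (16). The weak-field expansion cannot show that this form survives at low $n$, and it does not describe $n=0$.

The second test involves all levels at once. Set $\Delta(p)=n_F(p-\mu)-n_F(p+\mu)$, an even function, and $I=-\int_0^\infty dp\,\Delta'(p)/p$. The static one-loop chiral magnetic conductivity at wave number $\kappa$ follows from Eq. (36) of Ref. [16]. For one chirality and $\hbar=1$ it is

$$\sigma(\kappa)=\frac{\lambda}{4\pi^2\kappa}\int_0^\infty dp\;p\,\Delta(p)\ln\left|\frac{2p+\kappa}{2p-\kappa}\right|=\frac{\lambda}{4\pi^2}\Big(\mu-\frac{\kappa^2}{12}I+\dots\Big). \tag{28}$$

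Through $\frac12\mathbf A\cdot\mathbf j$, the $\kappa^2$ term adds $-\lambda I\,\mathbf B\cdot\nabla\times\mathbf B/(96\pi^2)$ to the pressure.

On the other hand, $\mathcal N(B)=\frac{B}{4\pi^2}\big[\frac12\Phi(0)+\sum_{n\ge1}\Phi(n)\big]$, where $\Phi(n)=\int du\,\Delta(\sqrt{u^2+2nB})$ and $\Phi'(0)=-2BI$. The Euler–Maclaurin formula gives

$$\mathcal N(B)-\mathcal N(0)=\frac{B^2I}{24\pi^2}+\dots \tag{29}$$

The correction in (25) becomes $-\lambda\,\partial_\mu I\;\mathbf B\cdot\nabla\times\mathbf B/(96\pi^2)$, which is exactly the $\mu$ derivative of the one-loop pressure. Relative to the classical density this term is of order $\hbar^3$, so it lies beyond second-order chiral kinetic theory.

The third test concerns $\ell=0$ alone. Let $\mathbf A=\hbar\nu\,\mathbf b/(1+r^2)$, with $\mathbf b$ the unit Hopf field, for which $\tau=4/(1+r^2)$. It is known that for $\nu=2M+1$, with $M=1,2,\dots$, the Weyl operator has $M$ zero modes [17].

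In (16), zero energy means $u=-\hbar\tau/4$, so $\mathbf P=\hbar(\nu-1)\mathbf b/(1+r^2)$. All field lines close, and $\oint ds/(1+r^2)=\pi$ on each. The condition $\oint\mathbf P\cdot d\mathbf X=2\pi\hbar M$ gives $\nu=2M+1$. The unit disc in the equatorial plane is crossed once by each field line, apart from its own boundary, and it carries $M$ flux quanta of $\mathbf B^*$. Both the position and the multiplicity of the zero modes are reproduced. Without the last term in (15) one would find $\nu=2M$.

## V. Summary

We have derived a chiral transport equation that holds at arbitrary $\hbar B/p^2$ in inhomogeneous, time-dependent fields. It includes the neighborhood of the Berry monopole, where the expansion of Ref. [5] and its higher-order extensions break down. Each Landau level follows the covariant action (15), with relative error $O(\varepsilon^2)$ in any state. The current, the anomaly and the equilibrium response follow from this action.

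The derivation treats collisionless fermions in an external field. It requires magnetic dominance and a small longitudinal electric field, so it complements the weak-field equation where the Larmor radius is not small. The constant in (21) depends on the level, the momentum range and the time interval. The thermal formulas sum the first-order terms over the levels, and we have not bounded the remainder of that sum.

## Appendix A: The guiding-center transformation

The phase-space one-form is $\Theta=(A^{(0)}/\varepsilon+a+\Pi)\cdot dx$. Substitute

$$x=X+\varepsilon\xi,\qquad \xi=\frac{r^Ie_I}{\sqrt B},\qquad \Pi_\nu=p_\nu-\xi^\mu F_{\mu\nu}+\varepsilon\Pi^{(1)}_\nu ,$$

with all fields at $X$. For any potential $\mathsf A$ with field $\mathsf F$, and up to an exact form,

$$\mathsf A(x)\cdot dx=\mathsf A(X)\cdot dX+\varepsilon\int_0^1d\vartheta\,\xi^\mu\mathsf F_{\mu\nu}(X+\vartheta\varepsilon\xi)\,(dX^\nu+\vartheta\varepsilon\,d\xi^\nu).$$

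Expanding, we obtain

$$\begin{aligned}\Theta={}&\Theta_s+\varepsilon\,p\cdot d\xi-\tfrac\varepsilon2\xi^\mu F_{\mu\nu}d\xi^\nu+\varepsilon\big[\Pi^{(1)}_\nu+\tfrac12\xi^\mu\xi^\rho\partial_\rho F_{\mu\nu}+\xi^\mu\varphi_{\mu\nu}\big]dX^\nu\\ &+\varepsilon^2\big[\Pi^{(1)}_\nu+\tfrac13\xi^\mu\xi^\rho\partial_\rho F_{\mu\nu}+\tfrac12\xi^\mu\varphi_{\mu\nu}\big]d\xi^\nu+O(\varepsilon^2)\,dX+O(\varepsilon^3).\end{aligned} \tag{A1}$$

Here $p\cdot d\xi=\xi^I\,p\cdot de_I$ and $\xi^\mu F_{\mu\nu}d\xi^\nu=\epsilon_{IJ}r^Idr^J+r^2R_\nu dX^\nu$, with $\epsilon_{12}=1$. All the terms $\varepsilon\,dX$ cancel if

$$\Pi^{(1)}_\nu=\tfrac12r^2R_\nu-\tfrac12\xi^\mu\xi^\rho\partial_\rho F_{\mu\nu}-\xi^\mu\varphi_{\mu\nu}-\xi^I\,p\cdot\partial_\nu e_I . \tag{A2}$$

The trace part of $\xi^I\xi^J$ is $r^2\delta^{IJ}/2B$. By (4), it gives $\frac12r^2(R_\alpha+\frac12\tau_\alpha)$ in $\Pi^{(1)}\cdot e_\alpha$.

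For the transverse components, (3) gives $p\cdot\partial_Je_I=M_{IJ}+\frac12(p\cdot\tau)\epsilon_{IJ}$ with $M$ symmetric. The contribution of $M$ to (A1) is exact up to terms $O(\varepsilon^2)\,d(X,p)$. The remaining terms in $dr$ are

$$-\frac\varepsilon2\Big[1+\varepsilon\frac{\varphi_{12}+p\cdot\tau}{B}\Big]\epsilon_{IJ}r^Idr^J+\varepsilon^2(\text{quadratic in }r)\,dr .$$

They take the canonical form $\varepsilon q_2dq_1$ with

$$q_J=-\Big[1+\varepsilon\frac{\varphi_{12}+p\cdot\tau}{2B}\Big]\epsilon_{IJ}r^I+\varepsilon\,(\text{quadratic in }r).$$

On the other hand, (A2) gives

$$\Pi\cdot e_J=-\sqrt B\Big[1+\varepsilon\frac{\varphi_{12}+\frac12p\cdot\tau}{B}\Big]\epsilon_{IJ}r^I-\varepsilon M_{IJ}\xi^I+\varepsilon\,(\text{quadratic in }r).$$

When $r$ is expressed through $q$, the term $p\cdot\tau$ cancels and (11) follows.

It remains to make the transformation canonical to all orders. Let $k$ and $\beta_i$ be the $dy$ and $dz^i$ components of $a+p$ at $X$. Put $Z^1=z^1+\varepsilon\beta_2$ and $Z^2=z^2-\varepsilon\beta_1$. Up to an exact form,

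$$\Theta_s=\varepsilon^{-1}Z^1dZ^2+k\cdot dy+\varepsilon\beta_2d\beta_1 .$$

The three canonical pairs enter $\Theta$ with weights $\varepsilon^{-1}$, $1$ and $\varepsilon$. A term $\varepsilon^jdZ$, $\varepsilon^jd(y,k)$ or $\varepsilon^jdq$ is therefore removed by a shift of the conjugate variable, of order $\varepsilon^{j+1}$, $\varepsilon^j$ or $\varepsilon^{j-1}$ respectively.

First remove $\varepsilon\beta_2d\beta_1$ by shifts that do not involve $q$. This defines $(X,p)$ as functions of canonical slow variables, with the one-form (10). Then remove, order by order, the leftover terms $O(\varepsilon^2)\,d(X,p)+O(\varepsilon^3)\,dq$. These last shifts are $O(\varepsilon^2)$ and do not affect (11). All coefficients are polynomials in $q$.

## Appendix B: Quantization and error bound

*The operator $U$.* Relative to the variables (5), the transformation of Appendix A moves $Z$ by $O(\varepsilon^2)$ and $(y,k)$ by $O(\varepsilon)$. At $\varepsilon=0$ it is an affine symplectic map from $\pi$ to $q$. On a contractible chart this map is a finite product of flows, with generators at most quadratic in the fast variables.

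Take the flows of these generators under the full Poisson bracket of (6), and divide them out. What remains is a canonical map $1+O(\varepsilon)$, whose logarithm is a Hamiltonian vector field. The sizes of its displacements show that its generator is a slow function plus $O(\varepsilon)$. So every factor is generated by some $W=W_0+\varepsilon W_1+\dots$, polynomial in $q$, with $W_0$ of degree at most two. Let $U$ be the product of the corresponding $\exp_\star(-iW)$.

Let $\chi=\chi_0+\varepsilon\chi_1+\dots$ be a scalar symbol with $\chi_0$ affine in $q$, as is the case for $\Pi_\mu$. The commutator $i[W,\chi]_\star$ differs from the Poisson bracket by terms with at least three derivatives on each factor. Each pair of slow derivatives costs at least one power of $\varepsilon$. Through order $\varepsilon$, every such term has three fast derivatives on $W_0$ or two on $\chi_0$, so it vanishes. The flows preserve the property that $\chi_0$ is affine. Hence $U^\dagger\star\Pi_\mu\star U$ equals the classical expression (11) up to $O(\varepsilon^2)$.

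*The variational principle.* Normalize $v$ so that the leading term of $\bar w$ has unit norm on the shell, and take that term as $w_0$. Since $\partial K/\partial k_t=1$, we can write $\bar w=w+\zeta\star K+\varepsilon w'$ for some $\zeta$ and $w'$. Equation (9) gives

$$\bar w^\dagger\star D\star\bar w=K+K\star Y\star K+\varepsilon\big(w'^\dagger D_0\bar w_0+\text{c.c.}\big)+O(\varepsilon^2),$$

where $Y=w^\dagger\star\zeta+\zeta^\dagger\star w+\zeta^\dagger\star D\star\zeta$. Now $K\star Y\star K=YK^2+O(\varepsilon^2)$ and $D_0\bar w_0=(w_0+D_0\zeta)K_0$. The right side is therefore $[1+O(K)+O(\varepsilon)]K+O(\varepsilon^2)$. Near the shell it vanishes on $K=0$, up to $O(\varepsilon^2)$.

*The bound (21).* The symbol of $Q_t[f]$ has compact support in the slow variables and is a Schwartz function of the fast ones. A Schwartz symbol with uniformly bounded seminorms defines an operator of trace norm $O(\varepsilon^{-3})$, by the commutators (6).

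The operator $H$ is a first-order differential operator whose coefficients are smooth functions of $(t,s,Z^1-\varepsilon\pi_2,Z^2+\varepsilon\pi_1)$. The remainders of its Moyal product with this symbol are thus again uniformly Schwartz. Cutting $Q_t[f]$ off outside a neighborhood of the support of $f$ changes it by less than any power of $\varepsilon$, so the boundary of the chart plays no role.

By (9), the operator $\partial_tQ_t+\frac i\varepsilon[H,Q_t]$ has the symbol

$$w\star\tfrac i\varepsilon[K,f]_\star\star w^\dagger+O(\varepsilon^2).$$

For scalar symbols, $\frac i\varepsilon[K,f]_\star$ equals the Liouville operator of $h_0+\varepsilon h_1$ acting on $f$, up to $O(\varepsilon^2)$. Section II showed that this operator has the same characteristics as (19) to that accuracy. The symbol is therefore $O(\varepsilon^2)$, and the operator has trace norm at most $C\varepsilon^2\cdot\varepsilon^{-3}$. The exact evolution preserves the trace norm, so integrating in time gives (21).
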